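\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\title{On the Chow and cohomology rings of the moduli space of cubic fourfolds}
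\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Do special cubic fourfolds account for all algebraic cycles on the moduli space of cubic fourfolds? We show that they do. The rational Chow ring of the $20$-dimensional period space is generated by the Hodge class and the six cycles of cubics with a singularity of type $A_1,\dots,A_6$, and it is isomorphic to the pure part of the cohomology. We find the dimension of every Chow group, both for the period space and for the moduli space of cubics with simple singularities. This determines the intersection cohomology of the Baily--Borel compactification, and shows that the Chow ring of the period space is not Gorenstein.
\end{abstract}

\maketitle

\section{Introduction}

In 1986, Voisin proved the Torelli theorem for cubic fourfolds \cite{Voisin}. It places their moduli space inside the $20$-dimensional arithmetic quotient
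\[
\cC=O^+(\Lambda)\backslash \dd_\Lambda,\qquad \Lambda=U^{2}\oplus E_8^{2}\oplus A_2 .
\]
In 2000, Hassett began the study of the special divisors $\cC_d\subset\cC$ \cite{Hassett}. Laza \cite{Laza2} and Looijenga \cite{Looijenga2} then identified the moduli space $\cM$ of cubic fourfolds with at worst simple (ADE) singularities with $\cC\smallsetminus\cC_2$. Divisors on these spaces are by now well understood. Here we treat cycles of every codimension.

Each positive definite sublattice $S\subset \Lambda$ defines a subdomain $\dd_S=\dd_\Lambda\cap S^\perp$. Its image in $\cC$ is called a \emph{special cycle}. We also have the Hodge class $\lambda\in A^1(\cC)$.

\begin{question}\label{q1}
Is the rational Chow ring $A^*(\cC)$ generated by $\lambda$ and special cycles? What is its dimension in each degree?
\end{question}

There is a parallel question in cohomology, which was raised by Si \cite[Section 1]{Si}. Let $\cC^*$ be the Baily--Borel compactification.

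\begin{question}\label{q2}
Do special cycles generate the intersection cohomology $IH^*(\cC^*)$?
\end{question}

\subsection{Earlier work}
The results closest to these questions are the following.
\begin{itemize}
\item Li and Zhang \cite{LiZhang} computed the degrees of the special divisors. Bergeron, Li, Millson and Moeglin \cite{BLMM} showed that special cycles span the even cohomology of orthogonal Shimura varieties in codimension up to about a third of the dimension. For $\cC$, this means codimension at most $6$.
\item Canning and Kong \cite{CanningKong} computed the Chow ring of the moduli space of elliptic K3 surfaces. Canning, Oprea and Pandharipande \cite{COP} did the same for K3 surfaces of degree $2$, revisiting cohomology calculations of Kirwan and Lee \cite{KirwanLee}. These two spaces occur in $\cC$ in codimension $2$ and $1$. The theorem of \cite{COP} is an input to our dimension counts.
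\item Si \cite{Si} studied $IH^*(\cC^*)$ by means of Kirwan's desingularization of the GIT quotient. He left open the cohomology of $\cC$ and $\cM$ themselves.
\end{itemize}
To our knowledge, the Chow ring of $\cC$ has not been determined before.

\subsection{Main result}
Let $z_j\in A^j(\cC)$ be the class of the invariant cycle $\sum_S\dd_S$, where $S$ runs over all sublattices of $\Lambda$ isometric to the root lattice $A_j$. On $\cM$, it is supported on the closure of the locus of cubics with an $A_j$ singularity. We write $W$ for the weight filtration.

\begin{thm}\label{main}
Let $X$ be $\cC$ or $\cM$.
\begin{enumerate}
\item The ring $A^*(X)$ is generated by $\lambda,z_1,\dots,z_6$.
\item The cycle class map is an isomorphism $A^*(X)\to\bigoplus_k W_kH^k(X)$. Moreover, $W_kH^k(X)=H^k(X)$ for $k\le 19$.
\item We have $A^k(X)=0$ for $k>18$. The remaining dimensions are as follows.
\end{enumerate}
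\begin{center}
\small\setlength{\tabcolsep}{3.6pt}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccccccccccccccccccc}
$k$&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18\\ \hline
$\dim A^k(\cC)$&1&2&4&6&10&13&19&23&28&29&30&24&19&13&10&6&4&2&1\\
$\dim A^k(\cM)$&1&1&2&3&5&7&11&13&16&16&16&12&9&5&4&1&1&0&0
\end{tabular}
\end{center}
\end{thm}

This answers Question \ref{q1}. The proof also answers Question \ref{q2}.

\begin{cor}\label{ihcor}
The odd intersection cohomology of $\cC^*$ vanishes, and $IH^{2k}(\cC^*)\cong A^k(\cC)$ for $k\le10$. Hence $IH^*(\cC^*)$ is generated over $\qq[\lambda]$ by products of special cycles, and
\[
\dim IH^{2k}(\cC^*)=\dim IH^{40-2k}(\cC^*)=1,2,4,6,10,13,19,23,28,29,30\qquad(k=0,\dots,10).
\]
\end{cor}

\begin{rem}
From degree $4$ on, these numbers differ from the ones stated in the preprint \cite{Si}, which gives for instance $\dim IH^6=13$. The bound $\dim IH^6\le 6$ needs only excision, Lemma \ref{quot} and Lemma \ref{ih}.
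\end{rem}

\begin{rem}
We do not write down the ideal of relations among the generators, and we do not compute the part of $H^k(X)$ of weight greater than $k$ when $k\ge 20$.
\end{rem}

\subsection{Overview of the proof}
The argument has four parts, none of which requires a computer.
\begin{enumerate}
\item \textit{Chow groups agree with pure cohomology.} Canning and Larson \cite{CL} compare Chow and cohomology rings by stratifying a smooth proper stack into pieces with the Chow--K\"unneth generation property. We apply their criterion to a toroidal compactification of $\cC$ and to its boundary.
\item \textit{Most classes are visible at infinity.} The boundary of $\cC^*$ consists of six curves, labeled by root systems. We restrict $z_j$ to the links of these curves by counting root subsystems. This shows that the $z_j$ generate.
\item \textit{Up to the middle degree, a point count is enough.} The cohomology of $\cC$ is pure below degree $20$. So the dimensions for $k\le10$ follow from a count of cubics with a non-simple singularity, in which loci of codimension $11$ may be ignored.
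\item \textit{Above the middle degree, use duality.} The group $A^{20-k}(\cC)$ is dual to the space of classes in $A^k(\cC)$ that have compact support. The links determine this space for $k\le7$. The cases $k=8$ and $k=9$ each need one more test.
\end{enumerate}

\subsection{The Gorenstein property}
Since $A^{18}(\cC)\cong\qq$ is the last nonzero group, one can ask whether the pairings
\begin{equation}\label{pairing}
A^k(\cC)\times A^{18-k}(\cC)\to A^{18}(\cC)
\end{equation}
are perfect. For K3 surfaces, vanishing in the top two degrees was proved in tautological cohomology by Petersen \cite{Petersen}, and in degree $2$ the analogous pairing has a one-dimensional kernel \cite{COP}.

\begin{cor}\label{gor}
The kernel of \eqref{pairing} has dimension $2$ in $A^{10}(\cC)$, has dimension $1$ in $A^{11}(\cC)$, and vanishes in all other degrees.
\end{cor}

\subsection{Outline of the paper}
Section \ref{prelim} collects known facts about $\cC$ and its boundary. Section \ref{ckgp} compares Chow groups with cohomology. In Section \ref{links}, we compute on the links and obtain generators. Section \ref{ihsec} relates the links to intersection cohomology. The two halves of the table are established in Sections \ref{low} and \ref{high}.

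\subsection{Notations and conventions}
We work over $\cc$. Chow groups and cohomology have rational coefficients, so we do not distinguish between those of a Deligne--Mumford stack and those of its coarse space. Root lattices are positive definite, and a root is a vector of norm $2$. Even cohomology rings are graded by half the cohomological degree. We put $a_k=\dim A^k(\cC)$.

\section{Preliminaries on the period space}\label{prelim}

\subsection{Three arithmetic quotients}
For a lattice $L$ of signature $(n,2)$, let $\dd_L$ be the associated domain of type IV, and let $O^+(L)$ be the group of isometries preserving it. The quotient $X=O^+(L)\backslash\dd_L$ has dimension $n$. Its Hodge class $\lambda$ extends to an ample class on the Baily--Borel compactification $X^*$. The lattices
\[
\Lambda''=U^2\oplus E_8^2\ \subset\ \Lambda'=\Lambda''\oplus A_1\ \subset\ \Lambda=\Lambda''\oplus A_2
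\]
give finite maps
\[
\cE\xrightarrow{\ \iota'\ }\cF\xrightarrow{\ \iota\ }\cC
\]
compatible with $\lambda$. Here $\cE$ is the moduli space of elliptic K3 surfaces with a section, and $\cF$ is the moduli space of quasi-polarized K3 surfaces of degree $2$.

A \emph{long root} is a vector $r\in\Lambda$ with $r^2=6$ and $(r,\Lambda)\subset3\zz$. The long roots form one $O^+(\Lambda)$-orbit, and $r^\perp\cong\Lambda'$. The image of $\iota$ is $\cC_2$; see \cite[Section 2.2]{Laza2}.

\begin{lem}\label{inj}
The map $\iota$ is injective.
\end{lem}
\begin{proof}
It suffices to show that two long roots $r'\neq\pm r$ orthogonal to a point $x\in\dd_\Lambda$ are exchanged, up to sign, by an isometry fixing $x$. Both $r/3$ and $r'/3$ generate $\Lambda^\vee/\Lambda\cong\zz/3$. After changing the sign of $r'$, we therefore have $\alpha=(r-r')/3\in\Lambda$. The lattice spanned by $r,r'$ is positive definite, so $|(r,r')|<6$. As $\alpha^2=(12-2(r,r'))/9$ is a positive even integer, it equals $2$. The reflection in $\alpha$ fixes $x$ and exchanges $r$ and $r'$.
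\end{proof}

Let $\cP=\cF\smallsetminus\iota'(\cE)$. It parametrizes plane sextics with simple singularities \cite{Shah}.

\begin{lem}\label{quot}
The spaces $\cM$, $\cP$ and $\cE$ are the coarse spaces of open substacks of
\[
[\Sym^3\cc^6/\GL_6],\qquad[\Sym^6\cc^3/\GL_3],\qquad[(\Sym^8\cc^2\oplus\Sym^{12}\cc^2)/(\SL_2\times\mathbb G_m)].
\]
Their Chow rings are quotients of $\qq[\lambda,c_2,\dots,c_6]$, $\qq[\lambda,c_2,c_3]$ and $\qq[\lambda,c_2]$ respectively, where $\deg c_i=i$.
\end{lem}
\begin{proof}
The presentations are in \cite{Laza2}, \cite{Shah} and \cite{CanningKong}. By excision, each Chow ring is generated by the Chern classes of the group, exactly one of which has degree $1$. Each of the three spaces has a projective compactification with boundary of codimension at least $2$, so it contains a complete curve. Hence $\lambda\ne0$, and $\lambda$ can replace the generator of degree $1$.
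\end{proof}

\begin{thm}[Canning--Oprea--Pandharipande \cite{COP}]\label{cop}
The last nonzero Chow group of $\cF$ is $A^{17}(\cF)\cong\qq$. The kernel of the pairing into $A^{17}(\cF)$ is a line in $A^9(\cF)$. The dimensions $f_k=\dim A^k(\cF)$ for $k=0,\dots,17$ are
\[
1,2,3,5,6,8,10,12,13,14,12,10,8,6,5,3,2,1 .
\]
\end{thm}

\subsection{The boundary}\label{bdry}
Let $L$ be one of our three lattices. The boundary of $X^*$ is a union of curves, one for each orbit of primitive isotropic planes $I\subset L$. Since $L$ has squarefree discriminant, each such plane comes from a splitting $L\cong U^2\oplus K$, where $K=I^\perp/I$. The orbit of $I$ is determined by $K$. Its stabilizer is an extension of $\SL_2(\zz)\times O(K)$ by the integral Heisenberg group of $K$. In particular, each open boundary curve is the $j$-line.

The lattices $K$ are listed in \cite{Looijenga2} for $\cC$ and in \cite{Scattone} for $\cF$. In each case $K$ contains a root lattice $R=R_1\oplus\dots\oplus R_s$, of corank $m$, as in the table. A dash means that there is no such curve.
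\begin{center}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccccc}
$R$&$E_8^2$&$D_{16}$&$E_7D_{10}$&$A_{17}$&$E_6^3$&$D_7A_{11}$\\ \hline
$m$ for $\cC$&2&2&1&1&0&0\\
$m$ for $\cF$&1&1&0&0&--&--\\
$m$ for $\cE$&0&0&--&--&--&--
\end{tabular}
\end{center}
The full root system of $K$ is $R\oplus A_m$ in the first two columns, and $R$ in the others. All permutations of isomorphic summands $R_i$ are induced by $O(K)$. For $E_6^3$, this holds because $K$ is obtained by adding the diagonal glue vector.

The maps $\iota$ and $\iota'$ induce inclusions of the lattices $K$. Comparing root systems, we see that they send each boundary curve to the curve with the same label $R$. They have degree one on these curves, since they preserve the $j$-invariant.

In a toroidal compactification \cite{AMRT}, the stratum over an open boundary curve has the same coarse space as
\begin{equation}\label{stratum}
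(\mathbf E\otimes K)/O(K),
\end{equation}
where $\mathbf E\to\cM_{1,1}$ is the universal elliptic curve. On each fiber $E\otimes K$, its normal bundle has class a negative multiple of the polarization given by the quadratic form of $K$. The strata over the cusps are quotients of tori by finite groups.

\section{The Chow--K\"unneth generation property}\label{ckgp}

All stacks in this section are of finite type and are stratified by quotient stacks.

\begin{definition}[{\cite[Definition 2.5]{BaeSchmitt}}]
A stack $Y$ has the \emph{Chow--K\"unneth generation property} (CKgP) if $A_*(Y)\otimes A_*(Y')\to A_*(Y\times Y')$ is onto for every stack $Y'$.
\end{definition}

We use the following facts from \cite[Section 3]{CL}. For schemes, the last one is contained in work of Totaro \cite{Totaro}.

\begin{lem}\label{basic}
The stacks $B\GL_n$ and $B\SL_n$ have the CKgP. The property passes to products, to total spaces of vector bundles, to open substacks, and to images under finite surjections. It may be checked on a coarse space, and it holds if it holds on each piece of a finite stratification. For a smooth proper Deligne--Mumford stack with the CKgP, the cycle class map $A^*\to H^*$ is an isomorphism.
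\end{lem}

\begin{lem}\label{typeII}
The strata \eqref{stratum} have the CKgP.
\end{lem}
\begin{proof}
The roots of $K$ span a sublattice of corank $0$ or $1$. Accordingly, let $B$ be $\cM_{1,1}$ or $\mathbf E$. Both have the CKgP, because $\mathbf E=\cM_{1,1}\sqcup\cM_{1,2}$ and these two pieces are open in weighted projective stacks.

Let $P\to B$ be the fiber product of the families $(\mathbf E\otimes R')/W(R')$, pulled back to $B$. Here $R'$ runs over the irreducible root lattices in $K$, and $W(R')$ is the Weyl group. There is a finite surjection from $P$ onto the coarse space of \eqref{stratum}. The map $P\to B$ is flat. By Looijenga's theorem \cite{Looijenga1,BernsteinShvartsman}, its geometric fibers are products of weighted projective spaces. So their Chow groups are spanned by monomials in relatively ample classes on the factors.

Let $Y'$ be a variety. Noetherian induction on $B\times Y'$ and excision now show that $A_*(P\times Y')$ is spanned by these monomials times classes pulled back from $B\times Y'$. Since $B$ has the CKgP, $A_*(P)\otimes A_*(Y')\to A_*(P\times Y')$ is onto. The case of a stack $Y'$ follows by stratifying it and approximating quotient stacks by varieties.
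\end{proof}

\begin{prop}\label{pure}
For $X=\cC$ or $\cF$, the cycle class map $A^*(X)\to\bigoplus_kW_kH^k(X)$ is an isomorphism.
\end{prop}
\begin{proof}
The spaces $\cC$ and $\cF$ are stratified by $\cM$ and finite images of $\cP$ and $\cE$. They have the CKgP by Lemmas \ref{quot} and \ref{basic}.

Choose a neat normal subgroup of $O^+(L)$ with finite quotient $G$. Take a smooth projective $G$-equivariant toroidal compactification of the corresponding cover, with normal crossings boundary. Let $\overline X$ be its stack quotient by $G$, and let $D$ be the normalization of the boundary of $\overline X$. Both are smooth proper Deligne--Mumford stacks. Up to coarse spaces, their strata are $X$, the spaces \eqref{stratum}, and finite quotients of tori. By Lemmas \ref{basic} and \ref{typeII}, the cycle class maps of $\overline X$ and $D$ are isomorphisms. Now compare the exact sequences
\begin{gather*}
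A^{*-1}(D)\to A^*(\overline X)\to A^*(X)\to0,\\
H^{k-2}(D)\to H^k(\overline X)\to W_kH^k(X)\to0 .\qedhere
\end{gather*}
\end{proof}

\section{Links of the boundary curves}\label{links}

\subsection{Cohomology of a link}
Let $X$ be one of $\cC,\cF,\cE$, of dimension $n$. Take a small neighborhood of a general point of the boundary curve labeled $R$, and let $\mathrm{Lk}_R\subset X$ be its intersection with $X$. Up to homotopy, $\mathrm{Lk}_R$ is an orbifold circle bundle over $(E\otimes K)/O(K)$.

Quadratic forms on $K_\qq$ give classes in $H^2(E\otimes K)$. Let $\theta_i$ be the class of the norm of the projection to $R_i\otimes\qq$, and define $\theta_0$ in the same way using $R^\perp$. The Euler class of the circle bundle is a nonzero multiple of $\theta_0+\theta_1+\dots+\theta_s$. Let $r_i$ be the rank of $R_i$, and let $\mathfrak S$ be the group permuting isomorphic summands. Set
\[
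B_R=\big(\qq[\theta_1,\dots,\theta_s]/(\theta_1^{r_1+1},\dots,\theta_s^{r_s+1})\big)^{\mathfrak S},\qquad\vartheta=\theta_1+\dots+\theta_s .
\]
This is the cohomology ring of $(\pp^{r_1}\times\dots\times\pp^{r_s})/\mathfrak S$, so $\vartheta$ satisfies hard Lefschetz.

\begin{lem}\label{linkring}
We have $H^{\mathrm{even}}(\mathrm{Lk}_R)=B_R/(\vartheta^{m+1})$, with trivial monodromy along the boundary curve. The odd cohomology vanishes in degrees at most $n-2$. For $X=\cC$,
\[
\sum_R\dim H^{16}(\mathrm{Lk}_R)=4\qquad\text{and}\qquad H^{18}(\mathrm{Lk}_R)=0\ \text{ for all }R.
\]
\end{lem}
\begin{proof}
We have $H^*(E\otimes K)=\bigwedge K_\qq^\vee\otimes\bigwedge K_\qq^\vee$. By a theorem of Steinberg, the exterior powers of an irreducible reflection representation are absolutely irreducible and pairwise distinct \cite[Ch.\ V, \S2, Ex.\ 3]{Bourbaki}. So the $W(R_i)$-invariants in $H^*(E\otimes R_i)$ form the ring $\qq[\theta_i]/(\theta_i^{r_i+1})$. The same applies to $R^\perp=A_2$ when $m=2$. When $m=1$, the element $-1\in O(K)$ removes the odd cohomology of the remaining factor. Hence
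\[
H^*\big((E\otimes K)/O(K)\big)=B_R[\theta_0]/(\theta_0^{m+1}).
\]
The classes $\theta_i$ are invariant under $\SL_2(\zz)$. The first two assertions follow from the Gysin sequence and hard Lefschetz on this variety of dimension $n-2$.

If $b_k$ is the dimension of $B_R$ in degree $k$, then $\dim H^{2k}(\mathrm{Lk}_R)=\max(0,b_k-b_{k-m-1})$. For the six columns of the table, $b_8-b_{7-m}$ equals
\[
5-3,\quad1-1,\quad8-7,\quad1-1,\quad8-7,\quad8-8,
\]
and $b_9-b_{8-m}$ equals $4-4$, $1-1$, $8-8$, $1-1$, $8-8$, $8-8$.
\end{proof}

Let $\rho_R:A^*(X)\to B_R/(\vartheta^{m+1})$ be restriction to $\mathrm{Lk}_R$, and let $\rho=\bigoplus_R\rho_R$. Since $\lambda$ extends to $X^*$, we have $\rho(\lambda)=0$. Pullback along $\iota$ or $\iota'$ induces the natural quotient map on these rings.

\begin{lem}\label{gysin}
For $y\in A^k(\cF)$, each $\rho_R(\iota_*y)$ is divisible by $\vartheta$. If $k\le7$ and $\rho(\iota_*y)=0$, then $\rho(y)=0$.
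\end{lem}
\begin{proof}
Let $m$ be the corank of $R$ for $\cC$. If $m=0$, then $\cC_2$ misses $\mathrm{Lk}_R$. Otherwise, the preimage of $\mathrm{Lk}_R$ in $\cF$ is the single link with the same label, attached to a hyperplane $K'\subset K$ containing $R$. The class of $E\otimes K'$ is the square of a linear form vanishing on $R$. Its average over $O(K)$ is a positive multiple of $\theta_0$, which equals $-\vartheta$ on the link. By the projection formula, $\iota_*$ induces a nonzero multiple of
\[
\vartheta:B_R/(\vartheta^m)\to B_R/(\vartheta^{m+1}).
\]
Since $R$ has rank at least $16$, multiplication by $\vartheta$ is injective on $B_R$ in degrees at most $7$. The displayed map is then injective in the same range.
\end{proof}

In particular, reduction modulo $\vartheta$ gives a ring homomorphism
\[
\bar\rho=\textstyle\bigoplus_R\bar\rho_R:\ A^*(\cM)/(\lambda)\to\bigoplus_RB_R/(\vartheta).
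\]

\subsection{Special cycles on a link}
For an irreducible root system $R'$ of rank $r\ge j$, let $\nu_j(R')$ be the number of its subsystems of type $A_j$ divided by $\binom rj$. Put $\nu_j(R')=0$ if $r<j$. From now on, we replace $z_j$ by its multiple $\frac{j!}{j+1}z_j$.

\begin{lem}\label{restrict}
On $\cC$, we have $\rho_R(z_j)=\sum_{i=1}^s\nu_j(R_i)\theta_i^j$, plus the term $\nu_j(A_2)\theta_0^j$ when $m=2$.
\end{lem}
\begin{proof}
Only the subdomains $\dd_S$ with $S\subset I^\perp$ meet a small neighborhood of the boundary point. Such an $S$ maps isomorphically to a sublattice $\bar S\subset K$, and the lifts of $\bar S$ form a torsor under $\Hom(\bar S,I)$. Together, these lifts cut out the preimage of the kernel of $E\otimes K\to\Hom(\bar S,E)$, with multiplicity one. If $\alpha_1,\dots,\alpha_j$ is a basis of $\bar S$, this kernel has class $\omega_1\cdots\omega_j$, where $\omega_a$ is the class of the quadratic form $(\alpha_a,-)^2$.

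The lattice $\bar S$ lies in one irreducible summand, with rank $r$ and class $\theta$, say. The average of $\omega_1\cdots\omega_j$ over the Weyl group is a multiple of $\theta^j$. Intersection numbers on a power of $E$ are mixed discriminants of quadratic forms, so the multiple is
\[
\frac{\int\omega_1\cdots\omega_j\,\theta^{r-j}}{\int\theta^r}=\frac{(r-j)!}{r!}\det\bar S=\frac{j+1}{j!}\binom rj^{-1}.
\]
Now sum over $\bar S$.
\end{proof}

The number of subsystems of type $A_j$ is $\binom{r+1}{j+1}$ in $A_r$. In $D_r$ it is $2^j\binom r{j+1}$, plus $\binom r3$ if $j=3$. For $j=2,\dots,6$, the numbers in the exceptional types are
\begin{gather*}
E_6:\ 120,\,270,\,216,\,36,\,0;\qquad E_7:\ 336,\,1260,\,2016,\,1344,\,288;\\
E_8:\ 1120,\,7560,\,24192,\,40320,\,34560.
\end{gather*}
When $s=2$, write $u=\theta_1=-\theta_2$ modulo $\vartheta$. For $R=E_6^3$, write $p_j=\theta_1^j+\theta_2^j+\theta_3^j$. Modulo $\vartheta=p_1$, we have the polynomial identities
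\[
p_4=\tfrac12p_2^2,\qquad p_5=\tfrac56p_2p_3,\qquad p_8=\tfrac18p_2^4+\tfrac49p_2p_3^2.
\]
Lemma \ref{restrict} then gives the following values of $\bar\rho_R$.
\begin{equation}\label{values}
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|c|ccccc}
R&B_R/(\vartheta)&z_2&z_3&z_4&z_5&z_6\\ \hline
E_6^3&\qq[p_2,p_3]/(p_7,p_8,p_9)&8p_2&\frac{27}2p_3&\frac{36}5p_2^2&5p_2p_3&0\\
D_7A_{11}&\qq[u]/(u^8)&\frac{32}3u^2&6u^3&12u^4&\frac{26}3u^5&\frac{76}7u^6\\
E_7D_{10}&\qq[u]/(u^8)&\frac{80}3u^2&21u^3&\frac{384}5u^4&\frac{112}3u^5&\frac{544}7u^6\\
E_8^2&\qq[u^2]/(u^{10})&80u^2&0&\frac{3456}5u^4&0&\frac{17280}7u^6
\end{array}
\end{equation}

\begin{lem}\label{ranks}
On polynomials in $z_2,\dots,z_6$ of degree $k=0,\dots,8$, the map $\bar\rho$ has rank at least $1,0,1,1,2,2,4,2,2$ respectively.
\end{lem}
\begin{proof}
For $k\le3$, use the first row of \eqref{values}. Put $w=z_4-\frac9{80}z_2^2$ and $w'=z_5-\frac5{108}z_2z_3$. Both vanish in the first row. In the other three rows, $w$ equals $-\frac45u^4$, $-\frac{16}5u^4$ and $-\frac{144}5u^4$. In the second row, $w'=\frac{154}{27}u^5$. Also $p_2^4\ne0$ in the first row. So each of the pairs
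\[
(z_2^2,\,w),\qquad(z_2z_3,\,w'),\qquad(z_2^4,\,w^2)
\]
has independent images, which settles $k=4,5,8$.

For $k=6$, the classes $z_2^3$ and $z_3^2$ are independent in the first row, where $z_2w$ and $z_6$ vanish. The ratio of the coefficient in the third row to that in the second is $10$ for $z_2w$ and $\frac{136}{19}$ for $z_6$. Thus all four are independent. For $k=7$, the same ratio is $\frac{175}8$ for $z_2^2z_3$ and $14$ for $z_3w$.
\end{proof}

\subsection{Generators for the Chow ring}

\begin{prop}\label{gens}
The ring $A^*(\cC)$ is generated by $\lambda,z_1,\dots,z_6$, and $\iota^*:A^*(\cC)\to A^*(\cF)$ is surjective.
\end{prop}
\begin{proof}
Let $Z^*$ be the subring generated by these classes. In degrees $0,\dots,6$, the ring $\qq[c_2,\dots,c_6]$ has dimensions $1,0,1,1,2,2,4$. By Lemmas \ref{quot} and \ref{ranks}, $Z^*$ surjects onto $A^*(\cM)/(\lambda)$ in these degrees, and hence onto all of $A^*(\cM)$.

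The link of $\cF$ labeled $E_7D_{10}$ lies in $\cP$. By the third row of \eqref{values}, $z_2$ and $z_3$ are nonzero in $A^*(\cP)/(\lambda)$. By the fourth row, $z_2$ is nonzero in $A^*(\cE)/(\lambda)$. So $Z^*$ also surjects onto $A^*(\cP)$ and $A^*(\cE)$.

By excision, $A^1(\cC)$ and $A^1(\cF)$ have dimension at most $2$. For $R=E_8^2$, we have $\rho_R(z_1)=15\vartheta+\frac32\theta_0=\frac{27}2\vartheta$, which is nonzero on the links of both $\cC$ and $\cF$. Hence $\lambda$ and $z_1$ span both groups. In particular, $\iota_*1$ lies in $Z^*$ and $\iota'_*1$ lies in $\iota^*Z^*$.

The projection formula now gives $\iota'_*A^*(\cE)\subset\iota^*Z^*$, so $\iota^*Z^*=A^*(\cF)$ by excision. In turn $\iota_*A^*(\cF)\subset Z^*$, so $Z^*=A^*(\cC)$.
\end{proof}

\section{Intersection cohomology}\label{ihsec}

In this section $X$ is $\cC$ or $\cF$, of dimension $n$, and $\partial=X^*\smallsetminus X$. We normalize the intersection complex $IC$ of $X^*$ to be $\qq$ in degree $0$ on $X$, and write $\cH^q$ for the cohomology sheaves of $IC|_\partial$. We use purity, hard Lefschetz and the decomposition theorem \cite{BBD,Saito}. Applied to a resolution of $X^*$, the decomposition theorem shows that $IH^k(X^*)\to H^k(X)$ has image $W_kH^k(X)$.

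\begin{lem}\label{ih}
The map $IH^k(X^*)\to H^k(X)$ is injective for $k\le n$ and bijective for $k\le n-1$. Consequently, $H^k(X)$ is pure for $k\le n-1$, the odd intersection cohomology vanishes, and $IH^{2k}(X^*)=A^k(X)$ for $2k\le n$.
\end{lem}
\begin{proof}
By the support conditions, $\cH^q=0$ for $q\ge n$, and $\cH^{n-1}$ has finite support. For $q\le n-2$, the stalk of $\cH^q$ at a general point of a boundary curve is $H^q(\mathrm{Lk}_R)$. By Lemma \ref{linkring}, $\cH^{n-2}$ therefore has finite support too. Hence $\hh^q(\partial,IC)=0$ for $q\ge n$. The first claim follows from the exact sequence
\[
\hh^{2n-k}(\partial,IC)^\vee\to IH^k(X^*)\to H^k(X)\to\hh^{2n-k-1}(\partial,IC)^\vee .
\]
The others follow from Proposition \ref{pure} and Poincar\'e duality.
\end{proof}

By hard Lefschetz, $\lambda:A^{k-1}(X)\to A^k(X)$ is thus injective for $2k\le n$. For $k\le9$, let
\[
J^k(X)\subset A^k(X)=IH^{2k}(X^*)
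\]
be the image of $H^{2k}_c(X)$. The map $H^{2k}_c(X)\to IH^{2k}(X^*)$ is the transpose of $IH^{2n-2k}(X^*)\to H^{2n-2k}(X)$, whose image is $A^{n-k}(X)$. Therefore
\begin{equation}\label{dual}
\dim A^{n-k}(X)=\dim J^k(X).
\end{equation}

\begin{lem}\label{interior}
For $k\le9$, we have $\rho(J^k(X))=0$. For $y\in A^{k-1}(X)$, we have $\lambda y\in J^k(X)$ if and only if $\rho(y)=0$.
\end{lem}
\begin{proof}
The links can be shrunk to avoid any compact set, which gives the first claim. For the second, note that $J^k(X)$ is the kernel of $IH^{2k}(X^*)\to\hh^{2k}(\partial,IC)$.

Choose a finite set $\Sigma\subset\partial$ meeting every curve, such that $\partial^\circ=\partial\smallsetminus\Sigma$ is smooth and all $\cH^q$ are locally constant on it. By Lemma \ref{linkring}, these local systems vanish for odd $q$. For even $q$ they are constant and, being spanned by algebraic classes, pure of weight $q$. Hence
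\[
\hh^{2k}_c(\partial^\circ,IC)=H^2_c(\partial^\circ,\cH^{2k-2})=\bigoplus_RH^{2k-2}(\mathrm{Lk}_R)(-1)
\]
is pure of weight $2k$. It injects into $\hh^{2k}(\partial,IC)$, because $\hh^{2k-1}(\Sigma,IC)$ has weights at most $2k-1$. The class $\lambda\in H^2(\partial)=H^2_c(\partial^\circ)$ is nonzero on each curve. The restriction of $\lambda y$ to $\partial$ is the image of $\lambda\otimes\rho(y)$ under the injection above, so it vanishes exactly when $\rho(y)$ does.
\end{proof}

\begin{lem}\label{k3}
We have $J^k(\cF)=\lambda^2A^{k-2}(\cF)$ for $k\le9$. For $k\le8$, the kernel of $\rho$ on $A^k(\cF)$ is $\lambda A^{k-1}(\cF)$.
\end{lem}
\begin{proof}
Lemma \ref{interior} gives $\lambda^2A^{k-2}(\cF)\subset J^k(\cF)$. The dimensions of these spaces are $f_{k-2}$ and $f_{19-k}$, which agree by Theorem \ref{cop}. If $k\le8$ and $y\in A^k(\cF)$ has $\rho(y)=0$, then $\lambda y\in J^{k+1}(\cF)=\lambda^2A^{k-1}(\cF)$. Since $\lambda$ is injective here, $y\in\lambda A^{k-1}(\cF)$.
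\end{proof}

\section{Codimension at most $10$}\label{low}

\subsection{Strategy}
For a variety $Y$, let
\[
[Y]=\sum_{k,w}(-1)^k\dim\gr^W_wH^k_c(Y)\,q^{w/2}.
\]
This is additive in $Y$ and has degree $\dim Y$. If the number of $\mathbb F_q$-points of $Y$ is a polynomial in $q$ in large characteristic, then $[Y]$ is that polynomial \cite{Katz}. Put $t=q^{-1}$, and write $\equiv$ for equality up to terms of order greater than $10$ in $t$. By Poincar\'e duality, Proposition \ref{pure} and Lemma \ref{ih},
\begin{equation}\label{euler}
t^{20}[\cC]\equiv\sum_{k\le10}a_kt^k,\qquad t^{20}[\cF]\equiv\sum_{k\le10}f_{k-1}t^k .
\end{equation}

Let $V=\Sym^3\cc^6$, of dimension $56$, and let $\Delta\subset V$ be the set of cubics that do not have simple singularities. Write $\mu(Y)=t^{56}[Y]$. The connected group $\GL_6$ acts properly on $V\smallsetminus\Delta$ with finite stabilizers \cite{Laza1}. Together with Lemma \ref{inj}, this gives
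\begin{equation}\label{count}
t^{20}[\cC]=t^{20}[\cF]+\frac{1-\mu(\Delta)}{(1-t)(1-t^2)\cdots(1-t^6)} .
\end{equation}
It remains to compute $\mu(\Delta)$. In doing so, we may discard any variety of dimension at most $45$.

\subsection{Cubics with a non-simple singularity}
In affine coordinates centered at a singular point, a cubic is $Q+C$, with $Q$ quadratic and $C$ cubic in five variables. The corank of the point is the corank of $Q$. Suppose that it is $2$, and that $C|_{\ker Q}$ is a nonzero multiple of the cube of a linear form. Choose coordinates $x,y,v=(v_1,v_2,v_3)$ with
\[
Q=Q(v),\qquad C=ax^3+y^2\ell(v)+xy\,\ell'(v)+y\,Q'(v)+\cdots,
\]
where the omitted terms are of the forms $x^2v$, $xv^2$ and $v^3$. Eliminating $v$ by the Morse lemma leaves a function of $x$ and $y$. Up to nonzero constants, its coefficients of $y^4$, $xy^3$ and $y^5$ are
\begin{equation}\label{three}
Q^{-1}(\ell,\ell),\qquad Q^{-1}(\ell,\ell'),\qquad Q'(Q^{-1}\ell).
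\end{equation}

\begin{definition}
A singular point is \emph{bad} in each of the following cases:
\begin{enumerate}
\item its corank is at least $3$;
\item its corank is $2$ and $C|_{\ker Q}=0$;
\item its corank is $2$, $C|_{\ker Q}$ is a nonzero multiple of a cube, and the numbers \eqref{three} all vanish.
\end{enumerate}
A \emph{singular line} is a line contained in the singular locus.
\end{definition}

By Arnold's classification \cite{AGV}, bad points are not simple, and an isolated singularity which is not bad is simple. Let $\Delta_0\subset\Delta$ be the set of cubics with a bad point or a singular line. Consider the incidence varieties
\begin{gather*}
\Phi_1=\{(f,p):p\text{ is a bad point of }f\},\qquad\Phi_2=\{(f,l):l\text{ is a singular line of }f\},\\
\Phi_{12}=\{(f,l,p):(f,l)\in\Phi_2,\ (f,p)\in\Phi_1,\ p\in l\}.
\end{gather*}

\begin{lem}\label{incl}
We have $\mu(\Delta)\equiv\mu(\Phi_1)+\mu(\Phi_2)-\mu(\Phi_{12})$.
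\end{lem}
\begin{proof}
By \cite[Theorems 1.1 and 3.2]{Laza1}, a cubic in $\Delta\smallsetminus\Delta_0$ is singular along a smooth conic, or contains a $3$-plane, or is GIT stable. The first locus has codimension at least $25-14=11$, and the second at least $20-8=12$. The third has codimension at least $17$, since the complement of $\cM$ in the GIT quotient has dimension $3$ \cite[Theorem 1.2]{Laza1}. So $\mu(\Delta)\equiv\mu(\Delta_0)$.

Next we bound the dimensions of three further incidence varieties.

\smallskip
(a) \emph{Cubics with two chosen singular lines: at most $44$.} For skew lines, the dimension is $16+24$. For incident lines, it is $13+31$.

\smallskip
(b) \emph{Cubics with a singular line and a bad point off it: at most $44$.} There are $13$ parameters for the line $\langle e_0,e_1\rangle$ and the point $e_2$. With $y$ denoting the other three variables, the cubics singular along both are
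\[
x_0x_2\ell_0(y)+x_1x_2\ell_1(y)+x_0q_0(y)+x_1q_1(y)+x_2q_2(y)+c(y),
\]
a space of dimension $34$. The quadratic form at $e_2$ is $x_0\ell_0+x_1\ell_1+q_2$. If it has rank at most $3$, then $\ell_0,\ell_1$ are dependent. Moreover, either both vanish or $q_2$ is degenerate on their common kernel. This has codimension at least $3$.

\smallskip
(c) \emph{Cubics with two bad points not joined by a singular line: at most $45$.} There are $10$ parameters for the points $e_0,e_1$. With $y$ denoting the other four variables, the cubic is
\[
x_0x_1\ell_0(y)+x_0q_0(y)+x_1q_1(y)+c(y),\qquad\ell_0\ne0,
\]
which has $44$ parameters. We need $9$ conditions. The corank at $e_i$ is the corank of $q_i$ on $\ker\ell_0$. If one corank is $3$, we get at least $6+3$ conditions. If both are $2$, we get $3+3$ conditions on $q_0,q_1$. In that case, choose coordinates at $e_0$ with $Q=x_1y_4+y_3^2$. As $c$ varies, $C|_{x_1=0}$ is an arbitrary cubic in $y$. Vanishing of $C|_{\ker Q}$ imposes $4$ conditions on it. Being a multiple of a cube, say of $y_1^3$, imposes $2$. The first equation in \eqref{three} then imposes one more, since it is a nontrivial quadratic equation for the coefficient of $y_2^2y_3$.

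\smallskip
Let $\Delta_1\subset\Delta_0$ be the set of cubics occurring in (a), (b) or (c). A cubic in $\Delta_0\smallsetminus\Delta_1$ has either one bad point and no singular line, or one singular line containing all its bad points. So the inclusion--exclusion formula is exact over $\Delta_0\smallsetminus\Delta_1$.

Over $\Delta_1$, every point of $\Phi_2$ comes from (a) or (b). So this part of $\Phi_2$ has dimension at most $44$, and the corresponding part of $\Phi_{12}$ has dimension at most $45$. Every point of $\Phi_1$ over $\Delta_1$ comes from that part of $\Phi_{12}$, from (b), or from (c). Thus all contributions over $\Delta_1$ may be discarded.
\end{proof}

\begin{lem}\label{density}
We have $\mu(\Delta)\equiv t^7+3t^8+5t^9+5t^{10}$.
\end{lem}
\begin{proof}
We count points over $\mathbb F_q$ in characteristic at least $5$. The proportion of quadratic forms in $d$ variables that have corank $c$ is
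\[
\pi_{d,c}=t^{c(c+1)/2}\binom dc_{\!t}\prod_{\substack{1\le i\le d-c\\ i\text{ odd}}}(1-t^i),
\]
where $\binom dc_t$ is the Gaussian binomial coefficient. In particular,
\[
\pi_{5,2}=t^3+t^5+O(t^6),\qquad\textstyle\sum_{c\ge3}\pi_{5,c}=t^6+t^8+O(t^{10}).
\]

Fix $Q$ of corank $2$. The binary cubic $C|_{\ker Q}$ is zero with probability $t^4$, and is a nonzero multiple of a cube with probability $t^2-t^4$. In the latter case, the numbers \eqref{three} vanish if $\ell=0$, which has probability $t^3$. Otherwise $\ell$ must be a nonzero isotropic vector, which has probability $t-t^3$, and then $\ell'$ and $Q'$ must each satisfy one linear equation. So a singular point is bad with probability
\[
\sum_{c\ge3}\pi_{5,c}+\pi_{5,2}\big(t^4+(t^2-t^4)(2t^3-t^5)\big)=t^6+t^7+3t^8+t^9+O(t^{10}).
\]
Multiplying by $t^6[\pp^5]=t+t^2+\dots+t^6$ gives
\[
\mu(\Phi_1)\equiv t^7+2t^8+5t^9+6t^{10}.
\]

Being singular along a given line imposes $16$ linear conditions, so
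\[
\mu(\Phi_2)=t^8\binom62_{\!t}\equiv t^8+t^9+2t^{10}.
\]

A cubic singular along $\langle e_0,e_1\rangle$ is $x_0q_0(y)+x_1q_1(y)+c(y)$, where $y$ denotes the other four variables. Its corank at $e_0$ is one more than that of $q_0$. If $\ker q_0$ is spanned by a single vector $e$, then $C|_{\ker Q}=q_1(e)x_1s^2+c(e)s^3$, where $s$ is the coordinate along $e$. There are no terms divisible by $x_1^2$, so in this case $e_0$ is bad exactly when $q_1(e)=0$. The probability that $e_0$ is bad is therefore
\[
t\,\pi_{4,1}+\textstyle\sum_{c\ge2}\pi_{4,c}=t^2+t^3+O(t^4).
\]
Multiplying by $[\pp^1]\,\mu(\Phi_2)$ gives $\mu(\Phi_{12})\equiv t^9+3t^{10}$. All three counts are polynomials in $q$, so Lemma \ref{incl} finishes the proof.
\end{proof}

\subsection{Conclusion for $k\le10$}

\begin{prop}\label{lowprop}
We have $(a_0,\dots,a_{10})=(1,2,4,6,10,13,19,23,28,29,30)$.
\end{prop}
\begin{proof}
Through $t^{10}$, the coefficients of $\prod_{i=1}^6(1-t^i)^{-1}$ are $1,1,2,3,5,7,11,14,20,26,35$. By Lemma \ref{density}, those of the last term in \eqref{count} are $1,1,2,3,5,7,11,13,16,16,16$. Add $f_{k-1}$ and use \eqref{euler}.
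\end{proof}

Corollary \ref{ihcor} follows from Propositions \ref{gens} and \ref{lowprop}, Lemma \ref{ih} and hard Lefschetz.

\section{Codimension at least $11$}\label{high}

\subsection{Strategy}
By \eqref{dual}, we must find $J^k(\cC)$ for $k\le9$. Lemma \ref{interior} describes the multiples of $\lambda$ in this space in terms of $\rho$. We first compute the rank of $\rho$, and then show that every class in $J^k(\cC)$ is a multiple of $\lambda$. By Proposition \ref{lowprop},
\begin{equation}\label{prim}
\dim A^k(\cC)/\lambda A^{k-1}(\cC)=1,1,2,2,4,3,6,4,5,1\qquad(k=0,\dots,9).
\end{equation}

\begin{lem}\label{rho}
For $k\le7$, the kernel of $\rho$ on $A^k(\cC)$ is $\lambda A^{k-1}(\cC)$. On $A^8(\cC)$, the map $\rho$ has rank $4$.
\end{lem}
\begin{proof}
By Lemmas \ref{gysin} and \ref{k3}, the rank of $\rho$ on $\iota_*A^{k-1}(\cF)$ is
\[
f_{k-1}-f_{k-2}=0,1,1,1,2,1,2,2,2\qquad(k=0,\dots,8).
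\]
These classes are killed by $\bar\rho$. Adding the numbers in Lemma \ref{ranks}, we see that $\rho$ has rank at least $1,1,2,2,4,3,6,4,4$ on $A^k(\cC)$. For $k\le7$ this matches \eqref{prim}. For $k=8$ it is the dimension of the target, by Lemma \ref{linkring}.
\end{proof}

\subsection{The toric cubic}
In degree $8$, the links miss one class modulo $\lambda$. We detect it near the cubic
\[
\zeta=x_1x_2x_3+y_1y_2y_3 .
\]
We need two results of Laza. The cubic $\zeta$ is semistable with closed orbit, and the identity component of its stabilizer in $\SL_6$ is the $4$-dimensional diagonal torus $T$ fixing both monomials \cite[Section 4]{Laza1}. Every one-parameter smoothing of $\zeta$ has infinite monodromy \cite[Sections 2.1 and 3]{Laza2}. By curve selection, it follows that a sequence in $\cM$ converging to $\zeta$ in the GIT quotient leaves every compact subset of $\cC$.

The normal space $N$ to the orbit of $\zeta$ in $\pp V$ is spanned by $24$ monomials. We make them the vertices of a graph $\Gamma$, which is the union of the nine paths
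\[
x_i^3\ \text{---}\ x_i^2y_j\ \text{---}\ x_iy_j^2\ \text{---}\ y_j^3\qquad(1\le i,j\le3).
\]
This graph also appears on the arithmetic side, as a diagram of roots in \cite{Looijenga2}. The group $G=S_3\wr S_2$ acts on $T$ and on $\Gamma$. Let $N^s\subset N$ be the set of points with closed $T$-orbit and finite stabilizer.

\begin{lem}\label{slice}
The restriction map $H^{16}(B\SL_6)\to H^{16}_T(N^s)$ has rank at least $3$.
\end{lem}
\begin{proof}
The source has dimension $6$. It injects into $H^{16}(BT)^G$. Indeed, a symmetric polynomial vanishing on the hyperplane $\operatorname{Lie}T$ vanishes on all ten of its conjugates, so it is zero or has degree at least $10$. It is therefore enough to show that the $G$-invariant part of the kernel of $H^{16}(BT)\to H^{16}_T(N^s)$ has dimension at most $3$.

For a nonzero cocharacter $\xi$ of $T$, let $\xi(v)$ be the weight of the vertex $v$, and let $P_\xi$ be the set of vertices of positive weight. By the Hilbert--Mumford criterion, $N\smallsetminus N^s$ is the union of the subspaces on which the coordinates in some $P_\xi$ vanish. Since $H^*(BT)$ is pure, the kernel of $H^*(BT)\to H^*_T(N^s)$ is the ideal generated by the classes of these subspaces. The class of such a subspace is the product of the characters in $P_\xi$.

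One checks directly that $2\xi(v)=\sum_{v'\sim v}\xi(v')$ at every vertex. Omitting the neighbors outside $P_\xi$ can only increase the right side. So the Cartan matrix of the nonempty subgraph $P_\xi$ takes a nonpositive value on the positive vector $(\xi(v))_{v\in P_\xi}$. Hence $P_\xi$ contains an affine Dynkin diagram.

The graph $\Gamma$ has girth $12$, its vertices have valence at most $3$, and its trivalent vertices are at distance at least $3$. Its affine subdiagrams with at most $8$ vertices are thus of types $\widetilde E_6$, $\widetilde E_7$ and $\widetilde D_7$, with $7$, $8$ and $8$ vertices. Each type forms one $G$-orbit. So an invariant element of degree $8$ in the kernel is a combination of the $G$-averages of three kinds of products:
\begin{itemize}
\item the product of the characters in an $\widetilde E_7$;
\item the product of the characters in a $\widetilde D_7$;
\item the product of the characters in an $\widetilde E_6$, times a linear form on $\operatorname{Lie}T$.
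\end{itemize}
In the last case we may take the linear form to be invariant under the stabilizer $S_2\times S_3$ of the diagram. It is then unique up to scale.
\end{proof}

\begin{prop}\label{divisible}
For $k\le9$, we have $J^k(\cC)\subset\lambda A^{k-1}(\cC)$.
\end{prop}
\begin{proof}
For $k\le7$, combine Lemmas \ref{interior} and \ref{rho}.

Let $k=8$. Fix homogeneous generators for the $T$-invariant functions on $N$, and let $N_\epsilon$ be the set where they all have absolute value less than $\epsilon$. By scaling, the inclusion $N^s\cap N_\epsilon\subset N^s$ is an equivariant homotopy equivalence. For small $\epsilon$, Luna's slice theorem \cite{Luna} shows that the cubics $\zeta+g$ with $g\in N^s\cap N_\epsilon$ are stable. Those with a non-simple singularity have codimension at least $17$. Remove them, and let $\Omega_\epsilon$ be the quotient of the remainder by $T$. The map $\Omega_\epsilon\to\cM$ gives
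\[
\omega:A^8(\cC)\to H^{16}(\Omega_\epsilon)=H^{16}_T(N^s),
\]
which is independent of $\epsilon$. It has rank at least $3$ by Lemma \ref{slice}.

The map $\omega$ kills $\iota_*A^7(\cF)$, on which $\rho$ has rank $2$. So $(\rho,\omega)$ has rank at least $5$. It kills $\lambda A^7(\cC)$, because $\lambda|_{\cM}$ is a multiple of $c_1$ and $T\subset\SL_6$. By \eqref{prim}, its kernel is exactly $\lambda A^7(\cC)$. Finally, it kills $J^8(\cC)$, since the image of $\Omega_\epsilon$ avoids any given compact subset of $\cC$ when $\epsilon$ is small.

Let $k=9$. By Proposition \ref{gens}, the map
\[
\iota^*:A^9(\cC)/\lambda A^8(\cC)\to A^9(\cF)/\lambda A^8(\cF)
\]
is surjective. Both sides have dimension $1$, so it is injective. Since $\iota$ is proper, $\iota^*J^9(\cC)\subset J^9(\cF)$, and this lies in $\lambda A^8(\cF)$ by Lemma \ref{k3}.
\end{proof}

\subsection{Final step: proof of the main theorem}
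By Proposition \ref{divisible} and Lemma \ref{interior}, multiplication by $\lambda$ identifies the kernel of $\rho$ on $A^{k-1}(\cC)$ with $J^k(\cC)$. Lemma \ref{rho} and \eqref{dual} therefore give
\begin{equation}\label{upper}
a_{20-k}=a_{k-2}\quad(k\le8),\qquad a_{11}=a_8-4=24 .
\end{equation}
To pass from $\cC$ to $\cM$, we need one more lemma. Since $\partial$ is a curve, a multiple of $\lambda^2$ is represented by a complete subvariety of $\cC$. Integration over it defines a linear form $e:A^{18}(\cC)\to\qq$.

\begin{lem}\label{push}
The map $\iota_*:A^{k}(\cF)\to A^{k+1}(\cC)$ is injective for all $k$.
\end{lem}
\begin{proof}
It is injective on $A^{17}(\cF)$, because $e(\iota_*\lambda^{17})>0$. Suppose that $\iota_*y=0$. Then $\iota_*(y\cdot\iota^*x)=0$ for all $x$. As $\iota^*$ is surjective, $y$ lies in the kernel of the pairing into $A^{17}(\cF)$. By Theorem \ref{cop}, we may assume that $k=9$.

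Let $H\subset\cC$ be cut out by a general very ample divisor on $\cC^*$ whose class is a multiple of $\lambda$, and let $H'=\iota^{-1}(H)$. The ends of $H$ are homotopy equivalent to links $\mathrm{Lk}_R$, which have no cohomology in degree $18$. So for any $x\in A^9(\cC)$, the class $x|_H$ lifts to some $x_c\in H^{18}_c(H)$, and
\[
\int_{H'}y\cdot\iota^*x_c=\int_H\iota_*y\cdot x_c=0 .
\]
The closure of $H'$ in $\cF^*$ has dimension $18$ and finite boundary. So its middle intersection cohomology injects into $H^{18}(H')$. The left side is therefore a nonzero multiple of the intersection pairing of $\lambda y$ with $\iota^*x$ in $IH^*(\cF^*)$. The classes $\iota^*x$ fill out $IH^{18}(\cF^*)$, so $y=0$ by hard Lefschetz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition \ref{gens} together with excision. For $\cC$, part (2) is Proposition \ref{pure} and Lemma \ref{ih}, and part (3) is Proposition \ref{lowprop} and \eqref{upper}.

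For $\cM$, Lemma \ref{push} gives $\dim A^k(\cM)=a_k-f_{k-1}$. By Lemma \ref{inj}, there is a Gysin sequence
\[
H^{k-2}(\cF)(-1)\to H^k(\cC)\to H^k(\cM)\to H^{k-1}(\cF)(-1)\to H^{k+1}(\cC).
\]
Comparing its weight $k$ part with the excision sequence shows that $A^*(\cM)\cong\bigoplus_kW_kH^k(\cM)$. For $k\le19$, the group $H^{k-1}(\cF)$ is algebraic, so the last arrow is injective by Lemma \ref{push}. Thus $H^k(\cM)$ is a quotient of $H^k(\cC)$, and is pure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gor}]
Let $k\le9$, and let $x\in A^k(\cC)=IH^{2k}(\cC^*)$ be nonzero. By hard Lefschetz, $\lambda^2x$ is nonzero in $IH^{2k+4}(\cC^*)$, so it pairs nontrivially with some class in $IH^{36-2k}(\cC^*)$. The restriction $y\in A^{18-k}(\cC)$ of that class satisfies $e(xy)\ne0$. So \eqref{pairing} has no kernel in degree $k\le 9$, and its kernel in degree $18-k$ has dimension $a_{18-k}-a_k$. This difference is $2$ for $k=8$, is $1$ for $k=7$, and is $0$ otherwise.
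\end{proof}

\end{document}
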